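\documentclass[12pt]{article}

\usepackage{amssymb,amsthm,amsmath}

\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\bfi}{\mathbf i}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\sgn}{\operatorname{sgn}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\title{A short proof of the moment estimates for chaoses with logarithmically concave tails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Adamczak and Lata{\l}a obtained two-sided moment estimates for chaoses generated by independent symmetric variables with log-concave tails, up to order three in general and in every order for exponential variables. Meller recently removed the restriction on the order. We give a short, elementary and self-contained proof that covers all orders. It rests on one change of measure, in which the parameters of a multilinear process are perturbed by exponential noise conditioned on a symmetric event of exponentially small probability.\\

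2020 AMS Classification: Primary 60E15, Secondary 60G15
\end{abstract}

\section{Introduction}

Given independent real random variables $X_1,\ldots,X_n$, by a homogeneous chaos of order $d$ one means a sum
\begin{equation}\label{undecoupled}
\sum_{i_1,\ldots,i_d=1}^n a_{i_1,\ldots,i_d}X_{i_1}\cdots X_{i_d},
\end{equation}
whose coefficients are symmetric and vanish when two indices coincide. Such sums are the building blocks of Wiener--It\^o and Fourier--Walsh expansions. A basic problem is to express their moments, up to constants depending only on $d$, through deterministic norms of the coefficients.

For symmetric variables with log-concave tails the problem was solved by Gluskin and Kwapie\'n \cite{GK} for $d=1$ and by Lata{\l}a \cite{L99} for $d=2$. Lata{\l}a \cite{L06} then settled the Gaussian case in every order, and his proof was simplified by Lehec \cite{Le} and by Aden-Ali \cite{AA}. Adamczak and Lata{\l}a \cite{AL} introduced the norms appropriate to general log-concave tails. They proved the lower bound for all $d$, the upper bound for $d\le3$ by chaining and partition arguments, and the upper bound for exponential variables in every order by a separate method. The general upper bound is due to Meller \cite{Me}, who also extended it to variables with regularly growing moments. Zhao \cite{Z} has used Meller's theorem to treat chaoses with values in Banach spaces.

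Our purpose is to give a simpler proof of the two-sided estimate for log-concave tails and arbitrary $d$ (Theorems \ref{lower} and \ref{upper}). The closest earlier argument is Meller's, which has three stages. First, an auxiliary class of subgaussian variables is treated by Gaussian smoothing, convex duality and the comparison of weak and strong moments from \cite{L96}. Next, a general variable is dominated by a product of two auxiliary ones, which raises the order to $2d$. Finally, the duplicated indices are removed by means of the lower bound in order $2d$ and the upper bound for Rademacher chaoses.

We work directly with the given variables and in the given order. The upper bound follows by applying one inequality (Proposition \ref{crucial}) to each of the random vectors in turn. We need no auxiliary class, no comparison of weak and strong moments and no chaining, and the upper bound does not rely on the lower one. The only input is the case $d=1$, and we prove that too. We make no attempt to optimize the constants, which grow doubly exponentially with $d$.

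Let us describe the idea and its sources. A multilinear map is unchanged on average when independent centered noise is added to its arguments. After a change of measure, its supremum is therefore controlled by a single integral. With Gaussian noise this is Aden-Ali's PAC-Bayesian argument \cite{AA}, on which Meller's first stage is built; see \cite[Section 6]{W} for a version with moments. Our parameter sets call for exponential noise, whose shifts were already used in the entropy estimates of \cite{AL}. The obstacle is that a few large coordinates of the perturbation may cost a logarithmic factor. The new step is to \emph{condition the noise on the event that there are no such coordinates}. This event is symmetric, so averages are preserved. Its probability is at least $e^{-L_dp}$ (Lemma \ref{smallball}), so the conditioning costs only a constant factor in $L_p$. The proof of that lemma combines two known devices: the entropy and pigeonhole argument of discrepancy theory \cite{B,Sp}, and the iterated Cauchy--Schwarz inequality familiar from Gowers norms \cite{G}.

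By the decoupling theorem of de la Pe\~na and Montgomery-Smith \cite{dlPMS}, the moments of \eqref{undecoupled} change by at most a factor depending on $d$ if the $d$ factors in each product are taken from $d$ independent copies of the sequence $(X_i)$. We therefore consider only decoupled chaoses.

Section \ref{notation} fixes the notation and Section \ref{results} states the results. The lower bound is proved in Section \ref{prooflower}. Section \ref{prelim} contains the small ball estimate, Section \ref{suprema} the change of measure, and Section \ref{proofupper} the deduction of the upper bound. The case $d=1$ is proved in the appendix.

\section{Definitions and notation}\label{notation}

We write $[n]=\{1,\ldots,n\}$, $\|Y\|_p=(\E|Y|^p)^{1/p}$ for a random variable, and $|x|_q$ for the $\ell_q$ norm of a vector or an array. The symbols $L$ and $L_d$ stand for positive constants, universal or depending only on the subscript, which may change from line to line. We put
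\[
\varphi(t)=\min(|t|,t^2).
\]

Let $X_i^j$, $i\in[n]$, $j\in[d]$, be independent symmetric random variables and let $X^j=(X_i^j)_{i\le n}$. We assume that each function $N_i^j(t)=-\ln\p(|X_i^j|\ge t)$ is convex from $[0,\infty)$ to $[0,\infty]$ and that $\inf\{t\ge0\colon N_i^j(t)\ge1\}=1$. Set
\[
\hat N_i^j(t)=\begin{cases}t^2&\text{if }|t|\le1,\\ N_i^j(|t|)&\text{if }|t|>1.\end{cases}
\]
Since $N_i^j(t)/t$ is nondecreasing, we have $N_i^j(t)\le t$ for $t<1$ and $N_i^j(t)\ge t$ for $t>1$. It follows that
\begin{equation}\label{moments}
\E|X_i^j|\ge\tfrac12,\qquad \E|X_i^j|^4\le25,
\end{equation}
and that
\begin{equation}\label{scaling}
\hat N_i^j(t)\ge\varphi(t),\qquad \hat N_i^j(t/u)\le\hat N_i^j(t)/u\quad\text{for }u\ge1.
\end{equation}

For a real array $A=(a_\bfi)_{\bfi\in[n]^d}$ we consider the decoupled chaos
\[
S=\sum_\bfi a_\bfi X_{i_1}^1\cdots X_{i_d}^d=\langle A,X^1\otimes\cdots\otimes X^d\rangle .
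\]
Let $\emptyset\ne I\subset[d]$ and $s\in I$. For an array $x$ indexed by $\bfi_I=(i_j)_{j\in I}$, let $r^s(x)\in\R^n$ be the vector of the lengths of its rows along $s$,
\[
r_i^s(x)=\Big(\sum_{\bfi_I\colon i_s=i}x_{\bfi_I}^2\Big)^{1/2}.
\]
For $p\ge2$ put
\[
B_{I,s}=\Big\{x\colon\sum_i\hat N_i^s(r_i^s(x))\le p\Big\}.
\]
Let $P_d$ be the family of partitions of $[d]$ into nonempty blocks. For $\cJ=\{I_1,\ldots,I_m\}\in P_d$ the norm introduced in \cite{AL} is
\[
\|A\|_{\cJ,p}^\cN=\sum_{s_1\in I_1,\ldots,s_m\in I_m}
\sup\big\{\langle A,x^1\otimes\cdots\otimes x^m\rangle\colon x^l\in B_{I_l,s_l}\text{ for }l\le m\big\}.
\]
Here $x^1\otimes\cdots\otimes x^m$ is the array with entries $\prod_lx^l_{\bfi_{I_l}}$.

It will be convenient to use smaller sets for blocks with more than one element. Define
\begin{align*}
K_{\{j\}}&=B_{\{j\},j},\\
K_I&=\big\{x\colon |r^{\max I}(x)|_\infty\le1,\ |x|_2^2\le p\big\}\qquad\text{if }\#I\ge2,
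\end{align*}
and
\[
\|A\|_{\cJ,p}^*=\sup\big\{\langle A,x^1\otimes\cdots\otimes x^m\rangle\colon x^l\in K_{I_l}\text{ for }l\le m\big\}.
\]
As $K_I\subset B_{I,\max I}$, we have $\|A\|_{\cJ,p}^*\le\|A\|_{\cJ,p}^\cN$. Moreover, by \eqref{scaling} for singletons and by definition for the other blocks,
\begin{equation}\label{inclusion}
\sum_{\bfi_I}\varphi(x_{\bfi_I})\le p\qquad\text{for every }x\in K_I .
\end{equation}
Finally, for $b\in\R^n$ let
\[
\|b\|_{X^j,p}=\sup_{x\in K_{\{j\}}}\langle b,x\rangle,\qquad
\|b\|_{\varepsilon,p}=\sup\{\langle b,t\rangle\colon|t|_\infty\le1,\ |t|_2^2\le p\}.
\]
The second norm is the special case of the first for Rademacher variables, and $\|b\|_{\varepsilon,p}\le\|b\|_{X^j,p}$.

\section{Main results}\label{results}

\begin{thm}\label{lower}
For all $d\ge1$ and $p\ge2$,
\[
\|S\|_p\ge\frac1{L_d}\sum_{\cJ\in P_d}\|A\|_{\cJ,p}^\cN .
\]
\end{thm}

\begin{thm}\label{upper}
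For all $d\ge1$ and $p\ge2$,
\[
\|S\|_p\le L_d\sum_{\cJ\in P_d}\|A\|_{\cJ,p}^*\le L_d\sum_{\cJ\in P_d}\|A\|_{\cJ,p}^\cN .
\]
\end{thm}

\begin{rem}
The two theorems contain Theorems 3.1, 3.2 and 3.4 of \cite{AL}, the last one being the case $N_i^j(t)=t$, as well as Theorem 1.1 of \cite{Me}. The middle expression shows that the distributions matter only through the singleton blocks. This refinement is implicit in the last stage of Meller's proof.
\end{rem}

Tail estimates follow in the usual way.

\begin{cor}
Let $A\ne0$, $p\ge2$ and $M_p=\sum_{\cJ\in P_d}\|A\|_{\cJ,p}^\cN$. Then
\[
\p(|S|\ge L_dM_p)\le e^{-p}\qquad\text{and}\qquad\p(|S|\ge M_p/L_d)\ge e^{-L_dp}.
\]
\end{cor}

\begin{proof}
The first bound is Chebyshev's inequality. By \eqref{scaling}, $M_{2p}\le2^dM_p$, so $\|S\|_{2p}\le L_d\|S\|_p$. The second bound follows from the Paley--Zygmund inequality applied to $|S|^p$.
\end{proof}

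For $d=1$ the theorems reduce to the estimate of Gluskin and Kwapie\'n \cite{GK} (see also \cite{L96}), which we record separately and prove in the appendix.

\begin{lem}\label{orderone}
For $b\in\R^n$, $j\in[d]$ and $p\ge2$,
\[
L^{-1}\|b\|_{X^j,p}\le\|\langle b,X^j\rangle\|_p\le L\|b\|_{X^j,p}.
\]
\end{lem}

By \eqref{inclusion}, every $x\in K_{\{j\}}$ is the sum of a vector of $\ell_2$ norm at most $\sqrt p$ and a vector of $\ell_1$ norm at most $p$. So the lemma includes Bernstein's inequality
\begin{equation}\label{bernstein}
\|\langle b,X^j\rangle\|_p\le L\big(\sqrt p\,|b|_2+p\,|b|_\infty\big).
\end{equation}

\section{Proof of Theorem \ref{lower}}\label{prooflower}

The argument in this section is that of \cite{AL}. It uses a standard moment comparison, which we will also need later.

\begin{lem}\label{fourth}
Let $f$ be a multilinear form in $k$ random vectors $Y^1,\ldots,Y^k$, all of whose coordinates are independent, centered and satisfy $\|Y_i^l\|_4^2\le20\|Y_i^l\|_2^2<\infty$. Then $\|f\|_4^2\le20^k\|f\|_2^2$.
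\end{lem}

\begin{proof}
Write $f=\sum_if_iY_i^k$, where the $f_i$ are multilinear in $Y^1,\ldots,Y^{k-1}$. Expanding the fourth power conditionally on these vectors, we get
\[
\|f\|_4^2\le20\Big\|\sum_if_i^2\,\E(Y_i^k)^2\Big\|_2\le20\sum_i\|f_i\|_4^2\,\E(Y_i^k)^2,
\]
and the lemma follows by induction on $k$.
\end{proof}

Put $X^I=\bigotimes_{j\in I}X^j$. We claim that for every array $b$ indexed by $\bfi_I$, every $s\in I$ and every $x\in B_{I,s}$,
\begin{equation}\label{oneblock}
|\langle b,x\rangle|\le L_d\|\langle b,X^I\rangle\|_p .
\end{equation}
Write $\langle b,X^I\rangle=\sum_iV_iX_i^s$, where $V_i$ is multilinear in $(X^j)_{j\in I\setminus\{s\}}$ and its coefficients have Euclidean norm $r_i^s(b)$. By H\"older's inequality, Lemma \ref{fourth} and \eqref{moments},
\[
\E|V_i|\ge20^{-d}\|V_i\|_2\ge L_d^{-1}r_i^s(b).
\]
The symmetry of the $X_i^s$, Jensen's inequality and Lemma \ref{orderone} now give
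\[
\Big\|\sum_iV_iX_i^s\Big\|_p=\Big\|\sum_i|V_i|X_i^s\Big\|_p
\ge\Big\|\sum_i(\E|V_i|)X_i^s\Big\|_p
\ge\frac1{L_d}\sum_ir_i^s(b)\,r_i^s(x).
\]
The last sum is at least $|\langle b,x\rangle|$, which proves \eqref{oneblock}.

Let $\{I_1,\ldots,I_m\}\in P_d$, $s_l\in I_l$ and $x^l\in B_{I_l,s_l}$. We have $S=\langle A,X^{I_1}\otimes\cdots\otimes X^{I_m}\rangle$, with independent factors. Applying \eqref{oneblock} conditionally, we replace $X^{I_l}$ by $x^l$ for $l=1,\ldots,m$ in turn and obtain
\[
|\langle A,x^1\otimes\cdots\otimes x^m\rangle|\le L_d\|S\|_p .
\]
It remains to take suprema and sum over the partitions and the indices $s_l$.\qed

\section{Preliminary facts}\label{prelim}

We denote by $\nu$ the product symmetric exponential measure on $\R^D$, in whichever dimension $D$ is being considered, and by $\rho(y)=2^{-D}e^{-|y|_1}$ its density.

\subsection{Two elementary inequalities}

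\begin{lem}\label{duality}
If $\|b\|_{\varepsilon,p}\le p$, then $\sum_k\varphi(b_k)\le p$.
\end{lem}

\begin{proof}
Let $\Phi=\sum_k\varphi(b_k)$ and $t_k=\sgn(b_k)\min(|b_k|,1)$, so that $\langle b,t\rangle=\Phi$ and $|t|_2^2\le\Phi$. If $\Phi>p$, the vector $\sqrt{p/\Phi}\,t$ shows that $\|b\|_{\varepsilon,p}\ge\sqrt{p\Phi}>p$.
\end{proof}

\begin{lem}\label{shift}
For every $x\in\R^D$,
\[
\int\frac{\rho(y-x)^2}{\rho(y)}\,dy\le\exp\Big(2\sum_i\varphi(x_i)\Big).
\]
\end{lem}

\begin{proof}
Both sides factorize, so let $D=1$. The integral then equals $\frac23e^{|x|}+\frac13e^{-2|x|}$. This is at most $e^{|x|}$ for all $x$, and at most $1+\frac43x^2$ for $|x|\le1$.
\end{proof}

\subsection{A small ball estimate}

In the next lemma $h=(h^1,\ldots,h^m)$ ranges over $\R^{n_1}\times\cdots\times\R^{n_m}$. For linear forms in a Gaussian vector, a bound of this type follows from \v Sid\'ak's inequality \cite{Si}.

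\begin{lem}\label{smallball}
For each $m\ge1$ there is a constant $C_m$ with the following property. Let $f=(f_\alpha)$ be a finite family in which each $f_\alpha$ is a multilinear form in the vectors $(h^l)_{l\in R_\alpha}$, for some nonempty $R_\alpha\subset[m]$. Let $\sigma_\alpha$ be the Euclidean norm of the coefficients of $f_\alpha$. If $u\ge1$ and $\sum_\alpha\varphi(\sigma_\alpha)\le u$, then
\[
\nu\big(h\colon|f(h)|_\infty\le C_m,\ |f(h)|_2\le C_m\sqrt u\big)\ge e^{-C_mu}.
\]
\end{lem}

\begin{proof}
Let $\xi_0=(\xi_0^1,\ldots,\xi_0^m)$ and $\xi_1=(\xi_1^1,\ldots,\xi_1^m)$ be independent, with i.i.d.\ coordinates distributed as a standard one-sided exponential variable minus $1$. These coordinates have mean $0$, variance $1$ and fourth moment $9$, and $\xi_0-\xi_1$ has law $\nu$.

\paragraph{Step 1} We first find a ball, with some center, that $W=f(\xi_0)$ hits with large enough probability. Let $Q_\alpha=\lfloor W_\alpha+\frac12\rfloor$ be an integer nearest to $W_\alpha$, and let $\pi_\alpha(k)=\p(Q_\alpha=k)$. By Lemma \ref{fourth}, for $k\ne0$,
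\[
\pi_\alpha(k)\le\p(|W_\alpha|\ge|k|/2)\le L_m\sigma_\alpha^4/k^4 .
\]
Hence, by Jensen's inequality,
\[
\E\ln\frac1{\pi_\alpha(Q_\alpha)}\le2\ln\sum_{k\in\mathbb Z}\sqrt{\pi_\alpha(k)}
\le2\ln(1+L_m\sigma_\alpha^2)\le L_m\varphi(\sigma_\alpha).
\]
Also $\E(W_\alpha-Q_\alpha)^2\le\min(1,\sigma_\alpha^2)\le\varphi(\sigma_\alpha)$. So by Markov's inequality there is $C$, depending only on $m$, such that with probability at least $1/2$,
\[
\sum_\alpha\ln\frac1{\pi_\alpha(Q_\alpha)}+|W-Q|_2^2\le Cu .
\]
On this event $\prod_\alpha\pi_\alpha(Q_\alpha)\ge e^{-Cu}$. Since $\bigotimes_\alpha\pi_\alpha$ is a probability measure, $Q$ takes at most $e^{Cu}$ values there. For one of these values, say $q$, the set
\[
F=\{h\colon|f(h)-q|_\infty\le1,\ |f(h)-q|_2^2\le Cu\}
\]
therefore satisfies $\p(\xi_0\in F)\ge\frac12e^{-Cu}$.

\paragraph{Step 2} We remove the center by taking differences. For $\omega\in\{0,1\}^m$ put $\xi_\omega=(\xi_{\omega_1}^1,\ldots,\xi_{\omega_m}^m)$. For $0\le l\le m$ let $\Omega_l$ be the event that $\xi_\omega\in F$ for all $\omega\in\{0,1\}^l\times\{0\}^{m-l}$. If $l\ge1$, then $\Omega_l$ is the intersection of $\Omega_{l-1}$ and the event obtained from it by substituting $\xi_1^l$ for $\xi_0^l$. Given all vectors other than $\xi_0^l$ and $\xi_1^l$, these two events are independent and equally likely. By the Cauchy--Schwarz inequality, $\p(\Omega_l)\ge\p(\Omega_{l-1})^2$. Thus
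\[
\p(\Omega_m)\ge\p(\xi_0\in F)^{2^m}\ge e^{-2^m(C+1)u}.
\]
By multilinearity,
\[
f_\alpha(\xi_0-\xi_1)=\sum_{\omega\colon\omega_l=0\text{ for }l\notin R_\alpha}(-1)^{\omega_1+\cdots+\omega_m}\big(f_\alpha(\xi_\omega)-q_\alpha\big),
\]
where $q_\alpha$ cancels because $R_\alpha\ne\emptyset$. Hence $|f_\alpha(\xi_0-\xi_1)|\le\sum_{\omega}|f_\alpha(\xi_\omega)-q_\alpha|$, with the sum now over all of $\{0,1\}^m$. On $\Omega_m$ this gives $|f(\xi_0-\xi_1)|_\infty\le2^m$ and $|f(\xi_0-\xi_1)|_2\le2^m\sqrt{Cu}$.
\end{proof}

\section{Suprema of multilinear processes}\label{suprema}

Let $v=(v_k)_{k\le n}\colon\R^{n_1}\times\cdots\times\R^{n_m}\to\R^n$ be a multilinear map. For $R\subset[m]$, we write $v(h^R,x^{R^c})$ for its value when the $l$-th argument is $h^l$ for $l\in R$ and $x^l$ for $l\notin R$. For $R\ne\emptyset$, let $\sigma_{R,k}(x)$ be the Euclidean norm of the coefficients of the form $h^R\mapsto v_k(h^R,x^{R^c})$, and put $\sigma_R(x)=(\sigma_{R,k}(x))_{k\le n}$.

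\begin{prop}\label{crucial}
Let $m\ge1$, $p\ge2$, and let $Z$ be one of the vectors $X^j$. Let $T$ be a nonempty set of points $x=(x^1,\ldots,x^m)$ such that $\sum_i\varphi(x_i^l)\le p$ for each $l$. Then
\[
\Big\|\sup_{x\in T}|\langle v(x),Z\rangle|\Big\|_p
\le L_m\sup_{x\in T}\Big(\|v(x)\|_{Z,p}+\max_{\emptyset\ne R\subset[m]}\|\sigma_R(x)\|_{\varepsilon,p}\Big).
\]
\end{prop}

\begin{proof}
The supremum on the right is finite because $T$ is bounded. If it is zero, then $v$ vanishes on $T$. So, rescaling $v$, we may assume that it equals $p$.

Fix $x\in T$. By Lemma \ref{duality}, $\sum_{R\ne\emptyset}\sum_k\varphi(\sigma_{R,k}(x))\le2^mp$. Apply Lemma \ref{smallball} with $u=2^mp$ to the forms $f_{R,k}(h)=v_k(h^R,x^{R^c})$, $R\ne\emptyset$, $k\le n$. Let $H_x$ be the set appearing in that lemma, so that $\nu(H_x)\ge e^{-L_mp}$. We will use the expansion
\begin{equation}\label{expansion}
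v(x+h)=v(x)+\sum_{R\ne\emptyset}v(h^R,x^{R^c}).
\end{equation}

Both $H_x$ and $\nu$ are invariant under changing the sign of any one vector $h^l$, while $v(h^R,x^{R^c})$ is odd in $h^l$ for $l\in R$. Therefore
\begin{equation}\label{average}
v(x)=\frac1{\nu(H_x)}\int_{H_x}v(x+h)\,d\nu(h).
\end{equation}

For $h\in H_x$, the sum in \eqref{expansion} has $\ell_\infty$ norm at most $L_m$ and $\ell_2$ norm at most $L_m\sqrt p$. We apply \eqref{bernstein} to this sum and Lemma \ref{orderone} to $v(x)$. This shows that, for some $C$ depending only on $m$,
\[
x+H_x\subset G:=\{y\colon\|\langle v(y),Z\rangle\|_p\le Cp\}.
\]
The closed set $G$ does not depend on $x$.

Now let $z\in\R^n$. By \eqref{average} and Jensen's inequality, followed by the Cauchy--Schwarz inequality,
\begin{align*}
|\langle v(x),z\rangle|^p
&\le\Big(\frac1{\nu(H_x)}\int_G|\langle v(y),z\rangle|^{p/2}\rho(y-x)\,dy\Big)^2\\
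&\le\frac1{\nu(H_x)^2}\int\frac{\rho(y-x)^2}{\rho(y)}\,dy\int_G|\langle v(y),z\rangle|^p\,d\nu(y)\\
&\le e^{L_mp}\int_G|\langle v(y),z\rangle|^p\,d\nu(y),
\end{align*}
where the last step uses Lemma \ref{shift}. The final expression is the same for all $x\in T$. Taking the supremum, putting $z=Z$ and using Fubini's theorem, we get
\[
\E\sup_{x\in T}|\langle v(x),Z\rangle|^p\le e^{L_mp}\int_G\E|\langle v(y),Z\rangle|^p\,d\nu(y)\le e^{L_mp}(Cp)^p.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{upper}}\label{proofupper}

We replace the vectors $X^1,\ldots,X^d$ by deterministic parameters, one at a time. For $0\le j\le d$ and $\cJ=\{I_1,\ldots,I_m\}\in P_j$, where $P_0=\{\emptyset\}$, let
\[
Y_\cJ=\sup_{x^1\in K_{I_1},\ldots,x^m\in K_{I_m}}
\big|\langle A,x^1\otimes\cdots\otimes x^m\otimes X^{j+1}\otimes\cdots\otimes X^d\rangle\big|.
\]
Then $Y_\emptyset=|S|$, and $Y_\cJ=\|A\|_{\cJ,p}^*$ for $\cJ\in P_d$. It is thus enough to show that for $j<d$ and $\cJ\in P_j$,
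\begin{equation}\label{step}
\|Y_\cJ\|_p\le L_d\sum_{\cK\in P_{j+1}}\|Y_\cK\|_p .
\end{equation}

Fix the values of $X^{j+2},\ldots,X^d$, and with them all $Y_\cK$, $\cK\in P_{j+1}$. Put $Z=X^{j+1}$, $T=K_{I_1}\times\cdots\times K_{I_m}$ and
\[
v_k(x)=\langle A,x^1\otimes\cdots\otimes x^m\otimes e_k\otimes X^{j+2}\otimes\cdots\otimes X^d\rangle,
\]
where $e_1,\ldots,e_n$ is the standard basis of $\R^n$. Then $Y_\cJ=\sup_{x\in T}|\langle v(x),Z\rangle|$. Let $x\in T$. Directly from the definitions,
\[
\|v(x)\|_{Z,p}\le Y_{\cJ\cup\{\{j+1\}\}} .
\]

Next, for nonempty $R\subset[m]$, merge the corresponding blocks with the new index:
\[
I=\{j+1\}\cup\bigcup_{l\in R}I_l,\qquad\cJ_R=\{I\}\cup\{I_l\colon l\notin R\}\in P_{j+1}.
\]
The coefficients of the $n$ forms $h^R\mapsto v_k(h^R,x^{R^c})$ make up an array $b$ indexed by $\bfi_I$, with $r^{j+1}(b)=\sigma_R(x)$. Here $\#I\ge2$ and $\max I=j+1$. Choosing the rows of $y$ parallel to those of $b$, we see that
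\[
\|\sigma_R(x)\|_{\varepsilon,p}=\sup_{y\in K_I}\langle b,y\rangle\le Y_{\cJ_R}.
\]

By \eqref{inclusion}, the set $T$ satisfies the assumption of Proposition \ref{crucial}. That proposition, or Lemma \ref{orderone} when $j=0$, gives
\[
\big(\E_ZY_\cJ^p\big)^{1/p}\le L_d\sum_{\cK\in P_{j+1}}Y_\cK ,
\]
where $\E_Z$ denotes integration with respect to $Z$ only. Taking $L_p$ norms in the remaining variables yields \eqref{step}.\qed

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{orderone}]
We drop the index $j$. By symmetry we may assume that all $b_i\ge0$.

For the lower bound, take $x$ with nonnegative coordinates and $\sum_i\hat N_i(x_i)\le p$. Let $\eta=\prod_i\eta_i$, where
\[
\eta_i=\begin{cases}1+x_i\sgn X_i&\text{if }x_i\le1,\\
\mathbf 1_{\{X_i\ge x_i\}}/\p(X_i\ge x_i)&\text{if }x_i>1.\end{cases}
\]
In both cases $\eta_i\ge0$, $\E\eta_i=1$, $\E\eta_iX_i\ge x_i/2$ and $\E\eta_i^2\le e^{2\hat N_i(x_i)}$. By the Jensen and Cauchy--Schwarz inequalities,
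\begin{align*}
\tfrac12\langle b,x\rangle\le\E\eta\langle b,X\rangle
&\le\big(\E\eta|\langle b,X\rangle|^{p/2}\big)^{2/p}\\
&\le(\E\eta^2)^{1/p}\|\langle b,X\rangle\|_p\le e^2\|\langle b,X\rangle\|_p .
\end{align*}

For the upper bound we may assume that $\|b\|_{X,p}=p$. By Lemma \ref{duality}, the set $J=\{i\colon b_i>1\}$ has at most $p$ elements and $\sum_{i\notin J}b_i^2\le p$. By \eqref{scaling}, $\langle b,x\rangle\le\max(p,\sum_i\hat N_i(x_i))$ for every $x\in\R^n$. In particular,
\[
\sum_{i\in J}b_iX_i\le p+\sum_{i\in J}\hat N_i(X_i).
\]
For $u\ge1$, each of the variables $\hat N_i(X_i)$ and $|X_i|$ exceeds $u$ with probability at most $e^{-u}$. Hence $\E e^{\hat N_i(X_i)/2}\le3$ and $\E e^{|X_i|/2}\le3$. For $i\notin J$ the second bound gives
\[
\E e^{b_iX_i/2}=\E\cosh(b_iX_i/2)\le1+3b_i^2 .
\]
Altogether $\E e^{\langle b,X\rangle/2}\le e^{p/2}3^pe^{3p}\le e^{5p}$. Since $\langle b,X\rangle$ is symmetric and $|t|^p\le(2p)^pe^{|t|/2}$, we conclude that $\|\langle b,X\rangle\|_p\le Lp$.
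\end{proof}

\end{document}
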